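\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\OB}{\mathcal{OB}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\lam}{\lambda}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Generic centralizer algebras of spinors]{Bases and tensor ideals for the generic centralizer algebras of spinors}
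\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the identities which can be imposed on gamma matrices of an arbitrary complex dimension $d$, acting on spinors of an arbitrary dimension $D\ne0$. Namely we give a basis theorem for the spin Brauer category, which extends Koike's generalized Brauer diagrams to any number of spinors, and we classify its tensor ideals. If $d$ is not an integer, there is no nonzero proper ideal. An identity of Fierz type, which mixes different pairings of the spinors, forces $d$ to be an integer $N\ge0$ and $\bigwedge^{N+1}V=0$. Outside one family of parameters, which we also settle, the ideals form a chain, so that of any two identities one implies the other.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we study the centralizer algebras of the tensor products of a spinor space $S$ and a vector space $V$, with any number of factors of each kind. We regard $d=\dim V$ and $D=\dim S$ as complex parameters, and we find all the relations which can be imposed on these algebras compatibly with tensor products and contractions.

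For the orthogonal groups the corresponding theory is complete. The Brauer diagrams \cite{br} form a basis of a category $\cB(d)$. Weyl's second main theorem \cite{weyl} describes one tensor ideal of $\cB(N)$, and Coulembier \cite{cou} proved that all the nonzero proper tensor ideals come from the orthosymplectic supergroups.

Koike \cite{koike} treated the spaces $S\otimes V^{\otimes l}$ with one spinor factor. He found bases indexed by Brauer diagrams with isolated vertices, and observed that the dimension of $V$ can be made an indeterminate. Laudone \cite{lau} studied the resulting diagram algebra. McNamara and Savage \cite{ms} allowed any number of spinor factors and defined the \emph{spin Brauer category}, which we denote by $\cS=\cS(d,D,\kappa)$; here $\kappa$ is a sign. They showed that it maps fully to the representations of $Pin(N)$ or $Spin(N)$, and left open the problem of a basis. For one fixed group, the centralizer algebras of several spinors are described by Wenzl \cite{wen}, and Bodish, Elias and Rose \cite{ber} give a presentation in type $B$. The same calculus in a formal dimension has long been used in physics \cite{ken,ck}.

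A new kind of relation appears when there are several spinors. The Fierz identity expresses a diagram with one pairing of the spinors by diagrams with another pairing. So one must ask in which dimensions such identities can hold, and what they are. We answer these questions for all $d$ and all $D\neq0$.

We call $(d,\kappa)$ \emph{exceptional} if $d=N$ is an odd positive integer and $\kappa=(-1)^{(N-1)/2}$. This is the only case in which a product of an odd number of gamma matrices can have a nonzero trace. Suppose first that $(d,\kappa)$ is not exceptional. Then $\cS$ has a basis of \emph{spin diagrams}, each of which is a perfect matching of the spinor vertices together with a graph on its arcs and on the vector vertices. (See Theorem \ref{thm basis}.) For $D\ne0$ our main theorem says the following. (See Theorem \ref{thm main}.)
\begin{enumerate}
\item If $d\notin\Z$, then $\cS$ has no nonzero proper tensor ideal.
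\item If $d\in\Z$, each ideal of $\cB(d)$ generates a different ideal of $\cS$. There are other ideals if and only if $d=N\ge0$ and $D\in2^{\lceil N/2\rceil}\Z$.
\item These other ideals form a second infinite chain, which lies above the first. They correspond to the possible super multiplicity spaces of the spin representation in $S$.
\end{enumerate}
In the exceptional case the closed diagrams form a polynomial ring in one variable and the ideals do not form a chain. The same theorem lists them, by means of ideals of a polynomial ring indexed by pairs of partitions.

The key step is Theorem \ref{thm sep}. It shows that, unless $\bigwedge^{N+1}V$ vanishes, the parts of a relation which belong to different pairings can be separated by multiplying with gamma matrices. It is analogous to Amitsur's theorem \cite{am} that a primitive algebra with a nontrivial generalized polynomial identity has elements of finite rank. When $\bigwedge^{N+1}V$ vanishes, we split off the spin representation and reduce the problem to Brauer categories. (See Theorem \ref{thm morita}.) We use Coulembier's classification for the Brauer categories as an input.

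We work over $\C$. The classification does not cover the value $D=0$, and we do not treat the quantum case.

\section{Parametrization of the ideals of the Brauer categories}\label{sect brauer}

Our categories are $\C$-linear, rigid and symmetric monoidal. An \emph{ideal} always means a tensor ideal, and $\gen{f}$ is the ideal generated by $f$. By rigidity, an ideal is the same as a family of subspaces of the spaces $\Hom(\one,X)$ which is stable under composition with all morphisms $X\to Y$ (\cite[\S3]{cou}). Adjoining direct sums and direct summands does not change the ideals, and we do so freely. We write $\Alt_j$ for the antisymmetrizing idempotent on $V^{\otimes j}$.

Let $\cB(\delta)$ be the Brauer category, generated by a symmetrically self-dual object of dimension $\delta$. The morphisms from $\one$ to its $r$-th tensor power have as a basis the perfect matchings of $r$ points. We write $\cB_R(\delta)$ for the same category over a commutative $\C$-algebra $R\ni\delta$. Let $\OB(\delta)$ be the oriented Brauer category, generated by an object $X$ of dimension $\delta$ and its dual.

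\begin{thm}[{\cite[\S7]{cou}}]\label{thm cou}
If $\delta\notin\Z$, then $\cB(\delta)$ and $\OB(\delta)$ have no nonzero proper ideal. If $\delta\in\Z$, the nonzero proper ideals of $\cB(\delta)$ are the kernels $J_{a|2b}$ of the functors sending the generator to $\C^{a|2b}$, where $a-2b=\delta$. Those of $\OB(\delta)$ are the kernels of the functors $X\mapsto\C^{a|b}$, where $a-b=\delta$. In both cases they decrease strictly as $b$ increases.
\end{thm}

It follows that every proper ideal $J$ of $\cB(\delta)$ is \emph{prime}: if $f\otimes g\in J$, then $f\in J$ or $g\in J$. For $J=0$ this is clear from the basis of matchings.

We also use the main theorems of invariant theory \cite{weyl} in the following form. The functor from $\cB(N)$ to the representations of $O(N)$ is full. Its kernel $J_{N|0}$ is generated by $\Alt_{N+1}$, and contains no nonzero combination of matchings of at most $2N$ points.

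The next lemma is needed only in the exceptional case. An oriented analogue over $\C[\delta]$ is due to Derksen and Makam \cite{dm}. For the box $\square$ in row $i$ and column $j$ of a partition, we put $c(\square)=2j-i-1$.

\begin{lem}\label{lem two}
The ideals of $\cB_R(\delta_+)\boxtimes_R\cB_R(\delta_-)$ correspond bijectively to the families of ideals $\mathfrak a(\lam,\mu)\subseteq R$, indexed by pairs of partitions, such that
\begin{equation}\label{eqn fam}
\begin{aligned}
(\delta_++c(\square))\,\mathfrak a(\lam+\square,\mu)&\subseteq\mathfrak a(\lam,\mu)\subseteq\mathfrak a(\lam+\square,\mu),\\
(\delta_-+c(\square))\,\mathfrak a(\lam,\mu+\square)&\subseteq\mathfrak a(\lam,\mu)\subseteq\mathfrak a(\lam,\mu+\square)
\end{aligned}
\end{equation}
for all addable boxes.
\end{lem}

\begin{proof}
Let $M^r$ be the $\C$-span of the matchings of $2r$ points, with the form $(\ ,\ )$ for which they are orthonormal. We have $M^r=\bigoplus_{|\lam|=r}M_\lam$, where $M_\lam$ is the irreducible $\mathfrak S_{2r}$-module of shape $2\lam$. The form $\langle\ ,\ \rangle$ which gives the factor $\delta$ to each loop equals $Z_\lam(\delta)(\ ,\ )$ on $M_\lam$, where $Z_\lam(\delta)=\prod_{\square\in\lam}(\delta+c(\square))$. (See \cite{hw} and \cite[VII.2]{mac}.)

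Since these decompositions are multiplicity free, an $R$-submodule of $R\otimes M^r\otimes M^s$ which is stable under the permutations has the form $\bigoplus\mathfrak a(\lam,\mu)\otimes M_\lam\otimes M_\mu$. It remains to impose, in each factor, stability under the map $U$ which adds a last arc and the map $C$ which contracts the last two points.

The component of $U$ from $M_\nu$ to $M_\lam$ vanishes unless $\lam=\nu+\square$, by the branching rule. It is nonzero for every such $\lam$. Indeed, as an $\mathfrak S_{2r-1}$-module, $M^r$ is induced from $UM^{r-1}$. So $UM_\nu$ generates the module whose shape is $2\nu$ with one box added in the row of $\square$, and this module occurs only in $M_{\nu+\square}$.

For $x\in M_\lam$ and $y\in M_\nu$, the equality $\langle Cx,y\rangle=\langle x,Uy\rangle$ gives $Z_\nu(\delta)(Cx,y)=Z_\lam(\delta)(x,Uy)$, identically in $\delta$. So the component of $C$ from $M_\lam$ to $M_\nu$ vanishes unless $\lam=\nu+\square$, and then it is $\delta+c(\square)$ times a nonzero map defined over $\C$. This gives \eqref{eqn fam}.
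\end{proof}

\section{Clifford algebras and the generic spinor category}\label{sect clif}

We write morphisms with abstract indices. Greek letters are vector indices, the letters $s,t$ are spinor indices, and a repeated index means a contraction.

\begin{defn}\label{def S}
Let $d,D\in\C$ and $\kappa=\pm1$. A \emph{Clifford system} of type $(d,D,\kappa)$ in a category consists of symmetrically self-dual objects $V$ and $S$, of dimensions $d$ and $D$, and a morphism $\gamma:V\otimes S\to S$ such that
\begin{equation}\label{eqn rel}
\gamma_\mu\gamma_\nu+\gamma_\nu\gamma_\mu=2\delta_{\mu\nu},\qquad(\gamma_\mu)_{ts}=\kappa\,(\gamma_\mu)_{st}.
\end{equation}
We denote by $\cS=\cS(d,D,\kappa)$ the category freely generated by such a system. We put $\cS(k,l)=\Hom(\one,S^{\otimes2k}\otimes V^{\otimes l})$ and $\cB=\cB(d)$.
\end{defn}

Up to conventions of signs, $\cS$ is the spin Brauer category of \cite{ms}. A morphism has an even number of spinor indices, so every nonzero morphism space is identified with some $\cS(k,l)$.

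For $M=(\mu_1,\dots,\mu_j)$, let $\gamma_M$ be the antisymmetrization of $\gamma_{\mu_1}\cdots\gamma_{\mu_j}$. We put $\gamma_{\nu\lrcorner M}=\sum_i(-1)^{i-1}\delta_{\nu\mu_i}\gamma_{M\setminus\mu_i}$. The first relation of \eqref{eqn rel} gives the usual formulas
\begin{equation}\label{eqn LR}
\gamma_\nu\gamma_M=\gamma_{\nu M}+\gamma_{\nu\lrcorner M},\qquad
\gamma_M\gamma_\nu=(-1)^j(\gamma_{\nu M}-\gamma_{\nu\lrcorner M}).
\end{equation}

\begin{lem}\label{lem wedge}
Let $V$ be an object of dimension $d$ in any category, and let $h:Y\to\bigwedge^jV$ satisfy $\Alt_{j+1}\circ(\id_V\otimes h)=0$. Then
\begin{enumerate}
\item $(d-j)h=0$;
\item $\Alt_{j+1}\otimes h=0$;
\item up to sign, $\Alt_j\otimes h$ is unchanged by the symmetry of its target $\bigwedge^jV\otimes\bigwedge^jV$.
\end{enumerate}
\end{lem}

\begin{proof}
The partial trace of $\Alt_{j+1}$ over one factor is $\frac{d-j}{j+1}\Alt_j$. This gives (1).

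The group $SL(2,\C)$ acts polynomially on $\bigwedge^{i+j}(V\oplus V)$. Hence it acts locally finitely on the morphisms from $\bigwedge^iV\otimes Y$ to this object. We take as the raising operator the one which moves a vector from the first copy of $V$ to the second. Then $\Alt_i\otimes h$ has weight $j-i$, and the assumption says that the raising operator kills it. If $i=j+1$, the weight is negative, so the vector is zero. If $i=j$, the vector is invariant. The element $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ acts on $\bigwedge^jV\otimes\bigwedge^jV$ as the symmetry up to sign, and (3) follows.
\end{proof}

Let $\tau_j:\one\to\bigwedge^jV$ be the morphism $\tr(\gamma_M)$. The first part of the next lemma is the familiar computation of traces; compare \cite{ken} and \cite{ms}.

\begin{lem}\label{lem trace}
For $j\ge1$ we have $\tau_j=0$, unless $(d,\kappa)$ is exceptional and $j=d=N$. In that case we put $\tau=\tau_N$ and $\theta=\tau_M\tau_M\in\End(\one)$. Then
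\begin{equation}\label{eqn tau}
\Alt_{N+1}\otimes\,\tau=0,\qquad\tau_M\tau_{M'}=\pm\theta\,(\Alt_N)_{M,M'}.
\end{equation}
\end{lem}

\begin{proof}
The two products in \eqref{eqn LR} have the same trace. For odd $j$ this gives $\tau_{j+1}=0$. For even $j\geq2$ it gives $\Alt_j\circ(\id_V\otimes\tau_{j-1})=0$. So Lemma \ref{lem wedge} applies to $\tau_j$ for all odd $j$, and $(d-j)\tau_j=0$. By transposition we also have $\tau_j=\kappa(-1)^{(j-1)/2}\tau_j$ for odd $j$. This proves the first statement. The first formula of \eqref{eqn tau} is Lemma \ref{lem wedge}(2). The second follows by contracting Lemma \ref{lem wedge}(3) with $\tau$.
\end{proof}

We put $\cT=\gen\tau$ in the exceptional case and $\cT=0$ otherwise.

Let $\pi$ be a perfect matching of $\{1,\dots,2k\}$, with arcs $\{a_i<b_i\}$ numbered so that $a_1<\dots<a_k$. Let $\bj=(j_1,\dots,j_k)$. We denote by $\cB_\bj(l)$ the space of Brauer morphisms $h_{M_1\dots M_k\nu_1\dots\nu_l}$ from $\one$ which are alternating in each group $M_i$ of $j_i$ indices. For $h\in\cB_\bj(l)$ we put
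\[
[\pi,\bj,h]=h_{M_1\dots M_k\nu_1\dots\nu_l}\prod_{i=1}^k(\gamma_{M_i})_{s_{a_i}s_{b_i}}\in\cS(k,l).
\]
In the exceptional case we define $[\pi,\bj,g\tau]$ in the same way. Here $g$ is a Brauer morphism from $\bigwedge^NV$ to $\bigwedge^{j_1}V\otimes\dots\otimes\bigwedge^{j_k}V\otimes V^{\otimes l}$.

\begin{lem}\label{lem span}
The elements $[\pi,\bj,h]$ span $\cS(k,l)$ modulo $\cT$. In the exceptional case, $\cT\cap\cS(k,l)$ is spanned by the elements $\theta^e[\pi,\bj,h]$ with $e\ge1$ and $\theta^e[\pi,\bj,g\tau]$ with $e\ge0$.
\end{lem}

\begin{proof}
In a contracted product of the generators, the spinor indices form $k$ arcs and some closed loops. We orient each of them by \eqref{eqn rel}, and expand the product along it in the $\gamma_M$ by \eqref{eqn LR}. A closed loop then gives $D$ or some $\tau_j$. By \eqref{eqn tau}, any two factors $\tau$ can be replaced by $\pm\theta\Alt_N$.
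\end{proof}

\section{The equivariant realization in an integral dimension}\label{sect real}

In this section $d=N$ is a nonnegative integer. Let $E=\C^N$, let $Cl=\bigoplus_j\bigwedge^jE$ be its Clifford algebra, and let $*$ be the anti-involution of $Cl$ with $v^*=\kappa v$ for $v\in E$. Let $Z$ be the center of $Cl$. For even $N$ we have $Z=\C$ and we put $A=Cl$. For odd $N$ we have $Z=\C\oplus\C\zeta$, where $\zeta\in\bigwedge^NE$ and $\zeta^2=1$, and we let $A$ be the even part of $Cl$. In both cases
\[
Cl=A\otimes Z,\qquad A=\End(\Delta),\qquad\dim\Delta=2^{\lfloor N/2\rfloor}.
\]
On $A$, the map $*$ is the adjoint for a nondegenerate form $\beta$ on $\Delta$. We put $\sigma=1$ if $\beta$ is symmetric and $\sigma=-1$ if it is alternating. In the latter case we regard $\Delta$ as a purely odd superspace, so that $\beta$ is always supersymmetric. We put
\[
w=\sigma\,2^{-\lfloor N/2\rfloor}D.
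\]
For odd $N$ we have $\zeta^*=\kappa(-1)^{(N-1)/2}\zeta$. We now define a ring $R$, a category $\cD$ over $R$, an object $W$ of $\cD$ and an involution $\alpha$ of $\cD$.

\smallskip
Case 1. $N$ is even. We put $R=\C$ and $\cD=\cB(w)$. The object $W$ is the generator, and $\alpha$ is the identity.

Case 2. $N$ is odd and $(N,\kappa)$ is not exceptional. We put $R=\C$, $\cD=\OB(w/2)$ and $W=X\oplus X^*$. The involution $\alpha$ exchanges $X$ and $X^*$.

Case 3. $(N,\kappa)$ is exceptional. We put $R=\C[u]$ and
\[
\cD=\cB_R(\delta_+)\boxtimes_R\cB_R(\delta_-),\qquad\delta_\pm=(w\pm u)/2.
\]
The object $W$ is the sum of the two generators. The involution $\alpha$ exchanges them and sends $u$ to $-u$.
\smallskip

In Cases 2 and 3, we let $\zeta$ act by $1$ and $-1$ on the two summands of $W$. Then in every case $W$ is symmetrically self-dual of dimension $w$, and the adjoint of $z\in Z$ is $z^*$. So $V=E$ and $S=\Delta\otimes W$ form a Clifford system of type $(N,D,\kappa)$ in $\mathrm{sVec}\boxtimes\cD$. We denote the resulting functor by
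\[
\Phi:\cS\longrightarrow\mathrm{sVec}\boxtimes\cD.
\]
In Case 3 the trace of $\zeta$ on $W$ is $u$. So $\Phi(\tau)$ is $u$ times a nonzero vector of $\bigwedge^NE$, and $\Phi(\theta)$ is a nonzero constant times $u^2$.

We put $\cD(k)=\Hom(\one,W^{\otimes2k})$. The diagram bases give $\cD(k)=\bigoplus_\pi R\otimes Z^{\otimes k}$, with one factor $Z$ on each arc of $\pi$. Since $\Delta\otimes\Delta\cong A$, we obtain
\begin{equation}\label{eqn P}
P_k:=\Hom(\one,(\Delta\otimes W)^{\otimes2k})=\Delta^{\otimes2k}\otimes\cD(k)=\bigoplus_\pi R\otimes Cl^{\otimes k}.
\end{equation}
We let $O(N)$ act on the last space through its action on $Cl$, and on $u$ by the determinant. An element $g\in O(N)$ commutes with $*$. So it acts on $A$ as the conjugation by an isometry $\tilde g$ of $\beta$. Therefore
\begin{equation}\label{eqn act}
g\text{ acts on }P_k\text{ as }
\begin{cases}\tilde g^{\otimes2k}\otimes\id&\text{if }\det g=1,\\
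\tilde g^{\otimes2k}\otimes\alpha&\text{if }\det g=-1.\end{cases}
\end{equation}

\begin{thm}\label{thm real}
The functor $\Phi$ maps $\cS(k,l)$ onto $(P_k\otimes E^{\otimes l})^{O(N)}$, and its kernel is $\gen{\Alt_{N+1}}$. In Case 3 it maps $\cT\cap\cS(k,l)$ bijectively onto $(uP_k\otimes E^{\otimes l})^{O(N)}$.
\end{thm}

\begin{proof}
We put $E_\bj=\bigwedge^{j_1}E\otimes\dots\otimes\bigwedge^{j_k}E\otimes E^{\otimes l}$. By \eqref{eqn P}, the space of invariants is the direct sum over $\pi$ and $\bj$ of the spaces $E_\bj^{O(N)}$ in Cases 1 and 2. In Case 3 it is the direct sum over $\pi$, $\bj$ and $e\geq0$ of the spaces
\[
u^{2e}E_\bj^{O(N)}\qquad\text{and}\qquad u^{2e+1}\Hom_{O(N)}(\textstyle\bigwedge^NE,E_\bj).
\]
Modulo $\gen{\Alt_{N+1}}$, the elements $\theta^e[\pi,\bj,h]$ and $\theta^e[\pi,\bj,g\tau]$ depend only on the classes of $h$ and $g$ modulo $J_{N|0}$. By the main theorems of invariant theory, these classes range exactly over the summands above. So Lemma \ref{lem span} gives a surjection from the direct sum to $\cS(k,l)$ modulo $\gen{\Alt_{N+1}}$. Its composite with $\Phi$ is a nonzero scalar on each summand, and the first statement follows.

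By \eqref{eqn tau}, the spanning elements of $\cT$ depend only on the same classes already in $\cS$. They correspond to the summands divisible by $u$. The same argument now gives the second statement.
\end{proof}

\section{Invariant theory and the bases}\label{sect basis}

We return to arbitrary $d$ and $D$, and put $\overline\cS=\cS/\cT$.

\begin{thm}\label{thm basis}
Every element of $\overline\cS(k,l)$ is uniquely a finite sum
\[
f=\sum_{\pi,\bj}[\pi,\bj,f_{\pi,\bj}],\qquad f_{\pi,\bj}\in\cB_\bj(l).
\]
\end{thm}

\begin{proof}
Let $\cS'$ be the category over $\C[x,y]$ with the presentation of Definition \ref{def S}, with the dimensions $x$ and $y$, and with the further relations $\tau_j=0$ for all $j\ge1$. By Lemma \ref{lem trace}, its specialization at $(d,D)$ is $\overline\cS$. The space $\cB_\bj(l)$ is defined by permutations only, so it does not depend on $d$. As in Lemma \ref{lem span}, the map
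\[
\bigoplus_{\pi,\bj}\C[x,y]\otimes\cB_\bj(l)\longrightarrow\cS'(k,l)
\]
is surjective.

Take an element of its kernel. It involves matchings of a bounded number of points, and these are independent on $\C^N$ for large $N$. We specialize $x$ to a large even $N$ and $y$ to any complex number, and apply $\Phi$. By \eqref{eqn P}, all the coefficients vanish at this point. These points are Zariski dense, so the element is zero. Hence the map is an isomorphism, and it remains one after any specialization.
\end{proof}

\begin{rem}
A \emph{spin diagram} is a matching $\pi$ together with a graph whose vertices are the $k$ arcs of $\pi$ and $l$ further vertices of degree one. Multiple edges are allowed and loops are not. Alternating a Brauer diagram in each group $M_i$ gives zero if an edge joins two indices of one group. Otherwise the result is nonzero and depends, up to sign, only on such a graph. So the spin diagrams index a basis of $\overline\cS(k,l)$. For $k=1$ they are the generalized Brauer diagrams of \cite{koike}, the isolated vertices being those joined to the arc.

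Theorem \ref{thm real} describes the remaining part $\cT$. In particular, the algebra $\End(\one)$ of closed diagrams of $\cS$ is the polynomial ring $\C[\theta]$ in the exceptional case, and is $\C$ otherwise.
\end{rem}

The case $k=0$ shows that $\cB$ is a subcategory of $\overline\cS$ and of $\cS$.

\begin{cor}\label{cor coef}
Let $J$ be an ideal of $\cB$. An element $f$ of $\overline\cS$ lies in $\gen J$ if and only if all its coefficients $f_{\pi,\bj}$ lie in $J$. In particular $\gen J\cap\cB=J$.
\end{cor}

\begin{proof}
An element of $\gen J$ is a sum of contracted products, each of which has a factor in $J$. The reduction in Lemma \ref{lem span} only multiplies and contracts this factor with Brauer diagrams. So the coefficients lie in $J$. The converse is clear.
\end{proof}

\section{Relations between different pairings of the spinors}\label{sect rel}

We say that an ideal is of \emph{finite type} if $d=N$ is a nonnegative integer and the ideal contains $\Alt_{N+1}$.

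\begin{thm}\label{thm sep}
Let $D\ne0$, and let $I$ be an ideal of $\overline\cS$ which is not of finite type. Then $I$ is generated by $J=I\cap\cB$.
\end{thm}

\begin{proof}
We may assume that $J$ is proper, and hence prime. For a Brauer morphism $h:Y\to\bigwedge^jV$, we first note that
\begin{equation}\label{eqn cancel}
\Alt_{j+1}\circ(\id_V\otimes h)\in J\quad\Longrightarrow\quad h\in J.
\end{equation}
Indeed, Lemma \ref{lem wedge} in $\cB/J$ gives $(d-j)h\in J$ and $\Alt_{j+1}\otimes h\in J$. If $d\ne j$ we use the former. If $d=j$, then $\Alt_{j+1}\notin J$ by assumption and we use the latter.

Let $\Gamma^a:\overline\cS(k,l)\to\overline\cS(k,l+1)$ apply $\gamma_\nu$ to the $a$-th spinor index, where $\nu$ is a new vector index. It preserves $I$ and $\gen J$. On the elements $[\pi,\bj,h]$, the formulas \eqref{eqn rel} and \eqref{eqn LR} give
\begin{equation}\label{eqn Gamma}
\Gamma^{a_i}=e_i+\iota_i,\qquad\kappa\,\Gamma^{b_i}=(-1)^{j_i}(e_i-\iota_i).
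\end{equation}
Here $e_i$ raises $j_i$ by one, and acts on the coefficient by the operation in \eqref{eqn cancel}. The map $\iota_i$ lowers $j_i$ by one, and is zero if $j_i=0$. Neither changes $\pi$ or the other entries of $\bj$.

Suppose that $I\ne\gen J$. For $f\in\overline\cS(k,l)$ we write $f_\pi=\sum_\bj[\pi,\bj,f_{\pi,\bj}]$. Among all $f\in I\setminus\gen J$, we choose one for which the number of $\pi$ with $f_\pi\ne0$ is least. Then no nonzero $f_\pi$ lies in $\gen J$.

\smallskip
Case 1. There are matchings $\pi\ne\pi'$ with $f_\pi\ne0$ and $f_{\pi'}\ne0$.

We take an arc $\{a<b\}$ of $\pi'$ which is not an arc of $\pi$, and put
\[
T_\pm=\Gamma^a\pm\kappa\,\Gamma^b.
\]
Consider an element which belongs to $\pi'$ and has degree $j$ on this arc. By \eqref{eqn Gamma}, one of $T_\pm$ acts on it as $2e$ and the other as $2\iota$. So a suitable word of length $j+1$ in $T_\pm$ kills it, and every word maps it to an element which is again homogeneous on this arc. By killing the homogeneous parts one after another, we find a word $\Theta$ in $T_\pm$ with $\Theta f_{\pi'}=0$.

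Next let $x\notin\gen J$ be any element which belongs to $\pi$. We show that $T_\pm x\notin\gen J$. The points $a$ and $b$ lie on different arcs of $\pi$; let $a$ lie on the $i$-th. Among the $\bj$ with $x_{\pi,\bj}\notin J$, we take one with $j_i$ largest. Let $\bj'$ be obtained from $\bj$ by raising $j_i$ by one. The coefficient of $T_\pm x$ at $\bj'$ is $\pm e_ix_{\pi,\bj}$, plus terms which come from coefficients whose $i$-th degree is $j_i+1$ or $j_i+2$. The latter terms lie in $J$. The first does not, by \eqref{eqn cancel}. So $T_\pm x\notin\gen J$ by Corollary \ref{cor coef}.

It follows that $\Theta f_\pi\notin\gen J$. Hence $\Theta f\in I\setminus\gen J$, and it involves fewer matchings than $f$. This is a contradiction.

\smallskip
Case 2. $f=f_\pi$ for one matching $\pi$.

In $\overline\cS$, the trace of $\gamma_M\gamma_{M'}$ is $D$ times the scalar term of its expansion by \eqref{eqn LR}. So it is zero if $M$ and $M'$ have different lengths, and it is $\pm j!\,D\,(\Alt_j)_{M,M'}$ if both have length $j$. We fix $\bj$, and close the $i$-th arc of $\pi$ with $\gamma_{M'_i}$ of length $j_i$, for every $i$. This operation preserves $I$ and turns $f$ into $\pm D^k\bigl(\prod_ij_i!\bigr)f_{\pi,\bj}$. Since $D\ne0$, every $f_{\pi,\bj}$ lies in $I\cap\cB=J$. So $f\in\gen J$, which is again a contradiction.
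\end{proof}

For an ideal $K$ of $\cD$, we write $\Phi^{-1}(K)$ for the inverse image of $\mathrm{sVec}\boxtimes K$.

\begin{thm}\label{thm morita}
Let $d=N$ be a nonnegative integer. The map $K\mapsto\Phi^{-1}(K)$ is an order isomorphism from the $\alpha$-stable ideals of $\cD$ to the ideals of finite type of $\cS$.
\end{thm}

\begin{proof}
Let $I$ be of finite type. For $f\in I\cap\cS(k,l)$, we regard $\Phi(f)$ as an $O(N)$-map $E^{\otimes l}\to P_k$. Let $I_k\subseteq P_k$ be the sum of the images of these maps, for all $l$ and $f$. We claim that
\begin{equation}\label{eqn Ik}
\Phi(I\cap\cS(k,l))=\Hom_{O(N)}(E^{\otimes l},I_k).
\end{equation}
Indeed, let $\varphi$ belong to the right side. Its image lies in the sum of the images of finitely many $\Phi(f_i)$ with $f_i\in I\cap\cS(k,l_i)$. By complete reducibility, $\varphi=\sum_i\Phi(f_i)\circ g_i$ with $O(N)$-maps $g_i:E^{\otimes l}\to E^{\otimes l_i}$. The $g_i$ come from $\cB$, and \eqref{eqn Ik} follows. Since $I$ contains $\ker\Phi$ by Theorem \ref{thm real}, the spaces $I_k$ determine $I$.

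The ideal $I$ is stable under the operators which apply $\gamma_\nu$ to one spinor index. So $I_k$ is stable under $Cl=\End(\Delta)\otimes Z$ acting on each of the $2k$ factors. Therefore
\[
I_k=\Delta^{\otimes2k}\otimes K(k),
\]
where $K(k)\subseteq\cD(k)$ is stable under $Z$ on each factor. In Case 3 it is also stable under multiplication by $u$, as we see by tensoring with $\tau$. The permutations, the contractions and the insertions of an arc for $\Delta\otimes W$ are the tensor products of those for $\Delta$, which are nonzero, with those for $W$. So the family $K(k)$ is stable under the latter. Together with $R$ and $Z$, they generate all morphisms between tensor powers of $W$. Hence the $K(k)$ form an ideal $K$ of $\cD$. It is $\alpha$-stable by \eqref{eqn act}, and $I=\Phi^{-1}(K)$ by \eqref{eqn Ik}.

Conversely, let $K$ be $\alpha$-stable and put $I=\Phi^{-1}(K)$. By \eqref{eqn act}, the space $\Delta^{\otimes2k}\otimes K(k)$ is a sum of irreducible $O(N)$-modules. Each of them is a quotient of some $E^{\otimes l}$. So the surjectivity in Theorem \ref{thm real} gives $I_k=\Delta^{\otimes2k}\otimes K(k)$. Thus the two constructions are mutually inverse, and both preserve inclusions.
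\end{proof}

\section{Tensor ideals and spin representations}\label{sect main}

\begin{thm}\label{thm main}
Let $D\ne0$.
\begin{enumerate}
\item Suppose that $(d,\kappa)$ is not exceptional. Then the ideals of $\cS$ form a chain. If $d\notin\Z$, there is no nonzero proper ideal. If $d\in\Z$, the nonzero proper ideals are the following.
\begin{enumerate}
\item The ideals $\gen{J_{a|2b}}$ with $a-2b=d$.
\item If $d=N\ge0$ and $D\in2^{\lceil N/2\rceil}\Z$, the ideals $\Phi^{-1}(K)$, where $K$ is one of the ideals of Theorem \ref{thm cou} in $\cB(w)$ for even $N$, or in $\OB(w/2)$ for odd $N$.
\end{enumerate}
\item Suppose that $(d,\kappa)$ is exceptional and $d=N$. Then the ideals of $\cS$ are the following.
\begin{enumerate}
\item The ideals $\Phi^{-1}(K)$, where $K$ is given by a family of ideals $\mathfrak a(\lam,\mu)\subseteq\C[u]$ which satisfies \eqref{eqn fam} with $\delta_\pm=(w\pm u)/2$, and such that $u\mapsto-u$ maps $\mathfrak a(\lam,\mu)$ to $\mathfrak a(\mu,\lam)$.
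\item The ideals $\gen J\oplus(\cT\cap\Phi^{-1}(K))$, where $J=0$ or $J=J_{N+2b|2b}$ with $b\ge1$, and where $K$ is as in {\rm(a)} with all $\mathfrak a(\lam,\mu)\subseteq u\,\C[u]$.
\end{enumerate}
\end{enumerate}
In both parts the listed ideals are distinct.
\end{thm}

\begin{proof}
(1) Here $\cS=\overline\cS$. By Theorem \ref{thm sep} and Corollary \ref{cor coef}, the ideals which are not of finite type correspond bijectively to the ideals of $\cB$ which are not of finite type. If $d$ is not a nonnegative integer, Theorem \ref{thm cou} completes the proof.

If $d=N\geq0$, the ideals just found lie in $\gen{J_{N|0}}=\Phi^{-1}(0)$, and the others are given by Theorem \ref{thm morita}. The nonzero ideals of $\cD$ form a decreasing sequence, so $\alpha$ fixes each of them. A nonzero proper one exists if and only if $w\in\Z$ for even $N$, or $w/2\in\Z$ for odd $N$. This is the condition $D\in2^{\lceil N/2\rceil}\Z$.

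(2) The ideals of finite type are those of (a), by Theorem \ref{thm morita} and Lemma \ref{lem two}. Let $I$ be not of finite type, and put $J=I\cap\cB$. Then $J$ is prime and does not contain $\Alt_{N+1}$, so it is as in (b).

Let $h\in(I+\cT)\cap\cB$. By \eqref{eqn tau} we have $\Alt_{N+1}\otimes h\in I\cap\cB=J$, and hence $h\in J$. Thus the image of $I$ in $\overline\cS$ also meets $\cB$ in $J$. Theorem \ref{thm sep} gives $I+\cT=\gen J+\cT$, and therefore
\[
I=\gen J+(I\cap\cT).
\]
By Theorem \ref{thm real} we have $\gen J\subseteq\ker\Phi$ and $\Phi^{-1}(u\cD)=\ker\Phi\oplus\cT$. So the sum above is direct. Moreover, adding $\ker\Phi$ and intersecting with $\cT$ are inverse bijections between the ideals contained in $\cT$ and the ideals $\Phi^{-1}(K)$ with $K\subseteq u\cD$. Hence $I$ has the form (b). Finally, an ideal of the form (b) determines $J$ by Corollary \ref{cor coef}, and determines $K$ by its intersection with $\cT$.
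\end{proof}

\begin{cor}
Let $D\ne0$ and let $(d,\kappa)$ be not exceptional. Of any two morphisms of $\cS$, one lies in the ideal generated by the other. Every ideal is generated by one morphism.
\end{cor}

\begin{proof}
The ideals form a chain in which each nonzero member has a next smaller member. Any morphism in the former and not in the latter is a generator.
\end{proof}

\begin{cor}\label{cor faithful}
Let $(V,S,\gamma)$ be a Clifford system of type $(d,D,\kappa)$, with $D\ne0$, in any nonzero category.
\begin{enumerate}
\item If $d\notin\Z$, the morphisms given by the spin diagrams are linearly independent.
\item If $\End(S\otimes S)$ is finite dimensional, then $d$ is a nonnegative integer $N$ and $\bigwedge^{N+1}V=0$.
\end{enumerate}
\end{cor}

\begin{proof}
The kernel $I$ of the functor from $\cS$ is a proper ideal, and (1) follows. If $I$ is not of finite type, then $I\subseteq\gen J+\cT$, where $J=0$ or $J=J_{a|2b}$ with $b\ge1$. Such a $J$ contains no $\Alt_j$. By Corollary \ref{cor coef}, the morphisms $\gamma_M\otimes\gamma_M$ with $M$ of length $0,1,2,\dots$ are then independent modulo $I$. This proves (2).
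\end{proof}

\begin{exmp}
Let $d=N$ be even and nonnegative. Let $s$ be the symmetry of $S\otimes S$, and put
\[
F=2^{-N/2}\sum_{j=0}^N\frac{(-1)^{j(j-1)/2}}{j!}\,\gamma_{\mu_1\dots\mu_j}\otimes\gamma_{\mu_1\dots\mu_j}.
\]
Then $\Phi(F)$ exchanges the two factors $\Delta$ without a sign. So $s'=\sigma Fs$ acts as the symmetry of $W\otimes W$ only. Suppose that $w=a$ is a positive integer. Then the largest proper ideal of $\cS$ is generated by $\Alt_{N+1}$ and the antisymmetrizer on $S^{\otimes(a+1)}$ formed with $s'$. For $a=1$ the second relation is the Fierz identity $s=\sigma F$. The next ideals belong to $W=\C^{a+2|2},\ \C^{a+4|4},\dots$, and after all of them come $\gen{J_{N|0}},\ \gen{J_{N+2|2}},\dots$.
\end{exmp}

\begin{exmp}
Let $d=-2n<0$. The largest proper ideal is $\gen{J_{0|2n}}$, for every $D\ne0$. In the quotient, $V$ behaves as a symplectic space of dimension $2n$ and \eqref{eqn rel} becomes the canonical commutation relation. These are the spinors in negative dimensions of \cite{ck}. Our results show that their calculus is consistent, and that no Fierz identity can be added to it.
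\end{exmp}

\end{document}
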